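\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Nilpotent quotients of arrangement groups]{On the nilpotent quotients of the groups of combinatorially equivalent line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $c\geq3$ we construct two combinatorially equivalent line arrangements whose groups have isomorphic nilpotent quotients of class less than $c$ and isomorphic pro-$\ell$ completions for all $\ell\neq p$, but different finite $p$-quotients of class $c$. More generally, for any finite number of arrangements, the pattern of isomorphisms can be prescribed in all classes and at finitely many primes independently. The groups are distinguished by Chern classes of flat bundles.
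\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the fundamental group of the complement of a line arrangement in $\C P^2$. The incidence structure of the arrangement determines the Malcev completion of $G$ \cite{Ko} and the quotient $G/\gamma_3G$ by the third term of the lower central series. Rybnikov \cite{Ry} (see also \cite{ACCM}) proved that it does not determine $G$, or even $G/\gamma_4G$. Galois conjugate examples were later given in \cite{ACGM,GB}, and real ones in \cite{AGV}.

Write $Q^p_c(G)$ for the pro-$p$ completion of $G/\gamma_{c+1}G$. It carries the same information as the set of finite $p$-quotients of $G$ of class at most $c$. Suciu \cite{Su} has shown that Rybnikov's pair is distinguished by $Q_3^3$, and the pair of \cite{AGV} by $Q_3^2$. Galois conjugate pairs are not distinguished by any $Q_c^p$. Thus in these examples a difference, if there is one, is present already in class three.

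We determine where the differences can begin. The simplest case of the result is the following.

\smallskip
\emph{For every prime $p$ and every $c\geq 3$ there are two combinatorially equivalent line arrangements whose groups $G,G'$ satisfy}
$$G/\gamma_cG\cong G'/\gamma_cG',\qquad Q_c^p(G)\not\cong Q_c^p(G'),$$
\emph{and have isomorphic pro-$\ell$ completions for all primes $\ell\ne p$.}
\smallskip

No relation between $p$ and $c$ is required. The full statement, Theorem~\ref{main}, realizes any system of equivalence relations ``$Q^p_c(G_i)\cong Q^p_c(G_j)$'' on a finite set that becomes finer as $c$ grows, is trivial for $c\le2$, and involves finitely many primes. In any bounded range of classes these conditions are also necessary, the last one by \cite{Ko}, so there the description is complete. For real arrangements and odd $p$, the classes in which a first difference can occur are exactly the even $c\ge4$. We do not decide whether a single pair can differ at infinitely many primes, and our examples have very many lines.

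As in \cite{Ry}, we glue an arrangement $\A$ to itself and to a conjugate $\sigma\A$, and compare the results. Here, however, $\sigma$ fixes all roots of unity. In Section~2 we show that the obstruction to an isomorphism in class $j+2$ has Galois weight $j$, so that it can be removed by modifying $\sigma$. In Section~3 we attach an arrangement to a flat bundle of rank $N$ and recover the Chern classes of the bundle, modulo any power of $p$, from $Q^p_{N+4}$. In Section~4 we produce a Chern number of weight $c-2$ and of very large order. It survives the removal of all obstructions of other weights, which locates the difference exactly in class $c$. Section~5 passes to abstract isomorphisms.

Several ideas are borrowed. The obstruction of Section~2 extends Rybnikov's invariant and is close to the one in \cite{PS}. Cirici and Horel \cite{CH} used Galois weights to prove that Massey products of arrangement complements vanish. Our way of modifying $\sigma$ comes from the study of the Galois action on the fundamental group of the thrice-punctured sphere \cite{Sh}. The bundle of Section~4 is modelled on Soul\'e's elements \cite{So}.

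\section{Gluing and the Action of the Galois Group}

Until Section~5, an arrangement $\A$ is a finite labelled set of hyperplanes, affine unless stated otherwise. Its complement is $M(\A)$, and $G(\A)=\pi_1M(\A)$. By Zariski's theorem, this is also the group of a generic plane section. Suppose that the hyperplanes of two arrangements are matched. A homomorphism between their groups, or between quotients or completions of these groups, is \emph{marked} if it matches the classes of the meridians in $H_1$. We fix $p$ and write $Q_c=Q^p_c$ and $\gr_cG=\gamma_cQ_cG$.

In Arvola's presentation \cite{Ar} of an arrangement group $G$, the relators are commutators with linearly independent leading terms \cite[\S2]{Ry}. Hence the pro-$p$ completion of $G$ is $F/R$, where $F$ is a free pro-$p$ group and
\begin{equation}\label{rel}
R/[R,F]\hookrightarrow\gamma_2F/\gamma_3F=\textstyle\bigwedge^2H_1(G,\Z_p).
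\end{equation}
Let $c\ge3$, let $G'$ be another arrangement group, and let $\varphi\colon Q_{c-1}G\to Q_{c-1}G'$ be an isomorphism. Lift it to $\tilde\varphi\colon F\to Q_cG'$. The image of $R$ lies in the central subgroup $\gr_cG'$, and we get a homomorphism
$$o(\varphi)\colon R/[R,F]\to\gr_cG'.$$
It is independent of the lift, because $R\subset\gamma_2F$. It vanishes exactly when $\varphi$ lifts to a homomorphism $Q_cG\to Q_cG'$, which is then surjective. By \eqref{rel}, $R\cap\gamma_cF\subset[R,F]$, so $\tilde\varphi$ always induces a map $\gr_c\varphi\colon\gr_cG\to\gr_cG'$. For an automorphism acting on $H_1$ by a scalar $u$, this map is multiplication by $u^c$.

\begin{lemma}\label{cocycle}
For composable isomorphisms,
$$o(\varphi\psi)=\gr_c\varphi\circ o(\psi)+o(\varphi)\circ\textstyle\bigwedge^2H_1(\psi).$$
\end{lemma}

\begin{proof}
Lift $\psi$ to the free groups. It takes a relation $r$ to a product $r'z$, where $r'$ is a relation and $z\in\gamma_c$ represents $o(\psi)(r)$. Since $c\ge3$, the class of $r'$ in \eqref{rel} is the image of that of $r$ under $\bigwedge^2H_1(\psi)$. Now apply $\tilde\varphi$.
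\end{proof}

In particular, $o$ is additive on the group of marked automorphisms, which is a pro-$p$ group.

\begin{proposition}\label{real}
Let $G,G'$ be the groups of real arrangements, and let $p$ and $c\geq3$ be odd. If $Q_{c-1}G\cong Q_{c-1}G'$, then $Q_cG\cong Q_cG'$.
\end{proposition}

\begin{proof}
Complex conjugation gives automorphisms $\iota,\iota'$ of $G,G'$ acting by $-1$ on $H_1$. Given an isomorphism $\varphi$ in class $c-1$, write $\iota'\varphi\iota^{-1}=\varphi a$ with $a$ marked. By Lemma~\ref{cocycle}, $o(\varphi a)=-o(\varphi)$, and therefore $o(\varphi a^{1/2})=0$. So $Q_cG$ maps onto $Q_cG'$, and conversely by symmetry. Finitely generated pro-$p$ groups are Hopfian.
\end{proof}

The \emph{base} $\A_0$ of an arrangement $\A$ in $V_0\times V_1$ consists of the hyperplanes whose equations involve only $V_0$. If $\B$ is an arrangement in $V_0\times V_2$ with the same base, let $\A*\B$ be the union of their preimages in $V_0\times V_1\times V_2$.

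In a linear dependence among three distinct hyperplanes, the one at infinity being allowed, every variable that occurs does so at least twice. No equation of $\A*\B$ involves both $V_1$ and $V_2$. Hence \emph{every dependent triple of $\A*\B$ comes from $\A$ or from $\B$.}

\begin{proposition}\label{glue}
The group $Q_cG(\A*\B)$ is the fibre product of $Q_cG(\A)$ and $Q_cG(\B)$ over $Q_cG(\A_0)$.
\end{proposition}

\begin{proof}
The three complements map smoothly onto $M(\A_0)$, with connected fibres. Denote general fibres by $F_1$, $F_2$ and $F_1\times F_2$. In each case the kernel of the surjection onto $G(\A_0)$ is the image of the fundamental group of this fibre \cite[Lemma 1.5]{No}. So $G(\A*\B)$ maps onto the fibre product of $G(\A)$ and $G(\B)$.

The map $M(\B)\to M(\A_0)$ has a continuous section $v\mapsto(v,\lambda(v)e)$, with $e$ generic and $\lambda(v)$ large and real. This gives a section of $M(\A*\B)\to M(\A)$ which restricts to an inclusion $F_1\to F_1\times F_2$. Thus a loop in $F_1$ that is trivial in $G(\A)$ is trivial in $G(\A*\B)$. The same holds for $F_2$, which proves injectivity.

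We now have $G(\A*\B)=(N_1\times N_2)\rtimes G(\A_0)$, where $N_1,N_2$ are the two kernels. For any split extension $G=N\rtimes B$, one has $\gamma_jG=N^{(j)}\rtimes\gamma_jB$, where $N^{(1)}=N$ and $N^{(j+1)}=[G,N^{(j)}]$. This gives the assertion for the nilpotent quotients. Pro-$p$ completion is exact on finitely generated nilpotent groups.
\end{proof}

Let $K\subset L\subset\C$ be fields with $L/K$ finite. Suppose that each hyperplane of $\A$ is defined over $L$, and each hyperplane of $\A_0$ over $K$. Choose a $K$-rational base point outside all conjugates of $\A$. By comparison with the \'etale fundamental group, $g\in\Gal(\bar K/K)$ induces an isomorphism $g_*\colon Q_cG(\A)\to Q_cG(g\A)$ lying over an automorphism $g_*$ of $Q_cG(\A_0)$. By Kummer theory, $g_*$ multiplies the classes of meridians by the cyclotomic character $\chi(g)\in\Z_p^\times$. Put $\Gamma=\Gal(\bar K/K(\mu_\infty))$.

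\begin{definition}
The set $S_c(\A)=S^p_c(\A)$ consists of those $\sigma\in\Gamma$ for which some marked isomorphism $Q_cG(\A)\to Q_cG(\sigma\A)$ lies over the \emph{identity} of $Q_cG(\A_0)$.
\end{definition}

Equivalently, the automorphism $\sigma_*$ of $Q_cG(\A_0)$ lifts to a marked automorphism of $Q_cG(\A)$.

\begin{proposition}\label{weights}
Let $\tau\in\Gal(\bar K/L)$ be such that $\chi(\tau)=u$ is an integer. For $\sigma\in\Gamma$ put $T_j\sigma=\tau\sigma\tau^{-1}\sigma^{-u^j}$.

{\rm(1)} $S_2(\A)=\Gamma$, and $T_{c-2}S_{c-1}(\A)\subset S_c(\A)$ for $c\geq3$.

{\rm(2)} If $\Gamma$ acts on the normal closure of $L/K$ through a $p$-group, then $S_c^\ell(\A)=\Gamma$ for all $c$ and all primes $\ell\ne p$.
\end{proposition}

\begin{proof}
(1) Let $c\ge2$. To prove $\sigma\in S_c(\A)$, it suffices to find a marked automorphism of $Q_cG(\A)$ lying over $\sigma_*$ modulo $\gamma_c$. Indeed, the discrepancy is then a homomorphism from the free module $H_1$ to $\gr_cG(\A_0)$. It lifts to the central subgroup $\gr_cG(\A)$, and we divide by the lift. Applied to the identity automorphism, this gives $S_2(\A)=\Gamma$.

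Let $\varphi$ be a marked automorphism of $Q_{c-1}G(\A)$ over $\sigma_*$. Since $\tau$ fixes $\A$, it acts on $Q_cG(\A)$, and $o(\tau_*^{\pm1})=0$. Lemma~\ref{cocycle} gives $o(\tau_*\varphi\tau_*^{-1})=u^{c-2}o(\varphi)$. Hence the marked automorphism $\tau_*\varphi\tau_*^{-1}\varphi^{-u^{c-2}}$ lifts to class $c$. The lift lies over $(T_{c-2}\sigma)_*$ modulo $\gamma_c$.

(2) Replacing $\sigma$ by its $p$-primary component does not change $\sigma\A$. This component acts trivially on $Q_c^\ell G(\A_0)$, whose marked automorphisms form a pro-$\ell$ group.
\end{proof}

\section{Chern Classes as a Distinguishing Invariant}

Let $m$ be a power of $p$. In this section cohomology has coefficients in $\Lambda=\Z/m$. For a finitely generated group $G$, let $J=J_G\subset\Lambda G$ be the augmentation ideal, and put $D_nG=G\cap(1+J^n)$. Then $G/D_nG$ is a finite $p$-group of class less than $n$.

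We also write $J$ for the augmentation ideal of the linear span $\Lambda\Pi$ of a connected groupoid $\Pi$. Two representations of a group by automorphisms of objects of $\Lambda\Pi/J^n$ are \emph{conjugate modulo $J^n$} if a morphism of augmentation $1$ intertwines them.

A $q$-cochain of $\Pi$ is a multilinear function of $q$ composable morphisms of $\Lambda\Pi$. Let $P_a(\Pi)$ be the complex of cochains that vanish on $J^{i_1}\otimes\dots\otimes J^{i_q}$ whenever $i_1+\dots+i_q>a$. It depends only on $\Lambda\Pi/J^{a+1}$, and the cup product takes $P_a\otimes P_b$ to $P_{a+b}$.

\begin{definition}
A \emph{tower} in $\C P^1$ is a finite set of at least three points. A tower in $\C P^N$ with centre $e$ consists of the preimage of a tower $\bar X$ in $\C P^{N-1}$ under the projection from $e$, together with at least two hyperplanes that miss $e$ and whose pairwise intersections project to members of $\bar X$.
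\end{definition}

Towers are fibre-type arrangements \cite{FR}. The complement of a tower $X$ is aspherical, and $G(X)=F\rtimes G(\bar X)$, where $F$ is free of rank at least two and the action on $H_1(F)$ is trivial. If $r_1,\dots,r_N$ are the ranks of the successive free groups, then $M(X)$ has Poincar\'e polynomial $\sum b_qt^q=\prod(1+r_it)$. Its cohomology is generated in degree one \cite{OS}.

\begin{lemma}\label{tower}
Let $X$ be a tower, $G=G(X)=F\rtimes B$, and let $\Pi$ be the fundamental groupoid of $M(X)$.

{\rm(1)} $F\cap D_nG=D_nF$.

{\rm(2)} An element of $\Lambda G$ that is central modulo $J^{n+1}$ is a scalar modulo $J^n$.

{\rm(3)} The map $H^q(P_a(\Pi))\to H^q(M(X))$ is bijective for $q\le a$, and its source is zero for $q>a$.
\end{lemma}

\begin{proof}
We have $\Lambda G=\Lambda F\otimes\Lambda B$, and $B$ acts trivially on $J_F^i/J_F^{i+1}$. The identity $(b-1)f=f(b-1)+(bfb^{-1}-f)b$ gives $J_G^n=\sum_{i+j=n}J_F^iJ_B^j$. This proves (1). It also shows that $A=\gr\Lambda G$ is $T\otimes\bar A$, where $T=\gr\Lambda F$ is a free associative algebra and the generators of $\bar A=\gr\Lambda B$ act on $T$ by derivations. By induction these are free $\Lambda$-modules.

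For (2), suppose that $z\in A$ is nonzero, central and homogeneous of positive degree. Let $z_j\in T\otimes\bar A_j$ be its nonzero component with $j$ maximal. Commuting $z$ with the generators of $T$, we find that the coefficients of $z_j$ in $T$ are central, hence scalar. So $z_j$ is the image of $z$ in $\bar A$ and is central there. By induction $z_j=0$, a contradiction.

For (3), we may replace $\Pi$ by $G$, since the usual chain homotopy preserves the filtration. Filtering by powers of $p$, we may assume $m=p$. The cohomology of $P_n/P_{n-1}$ is the part of $\Ext_A(\Lambda,\Lambda)$ of internal degree $n$. By the Cartan--Eilenberg spectral sequence for $T\to A\to\bar A$ and induction, this part lies in cohomological degree $n$ and has dimension at most $b_n$. Thus $H^q(P_a)$ vanishes for $q>a$ and has dimension at most $b_q$ for $q\le a$. In the latter case it maps onto $H^q(M(X))$, because a product of $q$ homomorphisms $G\to\Lambda$ lies in $P_q$.
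\end{proof}

The next lemma shows that one extra hyperplane suffices to identify two copies of a tower. Let $N\ge2$, and write the points of $M(X)$ as $(t,z)$, with $t\in M(\bar X)$ and $z\in\C$. Put
$$M^{(2)}=\{(t,z,z'):(t,z),(t,z')\in M(X),\ z\ne z'\}.$$
This is again the complement of a tower. Let $G^{(2)}$ be its group, and let $\pi,\pi'\colon G^{(2)}\to G=G(X)$ be induced by the two projections.

\begin{lemma}\label{diagonal}
Let $n\geq2$, and let $\psi\colon Z\to G^{(2)}/D_{n+1}$ be a homomorphism such that $\pi\psi$ and $\pi'\psi$ map onto $G/D_{n+1}$. Suppose that $\psi(Z)$ commutes with the image of an element $\xi\in G^{(2)}$ whose winding number around $z=z'$ is prime to $p$. Then $\pi\psi$ and $\pi'\psi$ are conjugate modulo $J^n$.
\end{lemma}

\begin{proof}
Placing $z'$ close to $z$ gives a section $s$ of both $\pi$ and $\pi'$. Its image commutes with the small loop $x_0$ of $z'$ around $z$. We have $G^{(2)}=F'\rtimes s(G)$, where $F'=\ker\pi$ is free on meridians $x_0,\dots,x_r$. The map $\pi'$ kills $x_0$ and takes the other $x_i$ to a basis of $F$.

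By Lemma~\ref{tower}(2), $\pi\xi$ and $\pi'\xi$ lie in $D_nG$. We may multiply $\xi$ by elements of $D_nG^{(2)}$ without affecting the hypotheses. Using $s$ and then Lemma~\ref{tower}(1), we arrange that $\xi$ lies in $N_0=\ker\pi\cap\ker\pi'$, the normal closure of $x_0$ in $F'$.

The Fox derivative $\partial/\partial x_0$, followed by $\pi'$, is a homomorphism $\delta\colon N_0\to\Lambda F$. It satisfies $\delta(fx_0f^{-1})=\pi'(f)$ for $f\in F'$, and $\delta(N_0\cap D_{n+1}F')\subset J^n$. Moreover,
$$\delta(g\eta g^{-1})=\pi'(g)\,\delta(\eta)\,\pi(g)^{-1}\qquad(g\in G^{(2)},\ \eta\in N_0),$$
as one checks for $\eta=fx_0f^{-1}$, separately for $g\in F'$ and $g\in s(G)$.

If $g$ represents an element of $\psi(Z)$, then $g\xi g^{-1}\xi^{-1}\in N_0\cap D_{n+1}F'$ by Lemma~\ref{tower}(1). Hence $\pi'(g)\delta(\xi)\equiv\delta(\xi)\pi(g)$ modulo $J^n$. The augmentation of $\delta(\xi)$ is the winding number, a unit of $\Lambda$, by which we may divide.
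\end{proof}

Let $Y$ be an arrangement in $\C P^N$ containing $N+2$ hyperplanes in general position. A generic flag determines a tower containing $Y$, its \emph{closure}: project the pairwise intersections of members of $Y$ from the point of the flag, take the closure of the result with respect to the induced flag, and pull it back. At each stage there remain enough hyperplanes in general position.

If $y\in M(Y)$ and the flag is generic over a field of definition of $Y$ and $y$, then \emph{the closure misses $y$}. Indeed, the centre avoids the hyperplanes spanned by $y$ and the pairwise intersections, and we continue by induction.

Let now $\V$ be a flat complex vector bundle of rank $N\ge2$ on a finite simplicial complex $\Sigma$. Fix an integer $r$, large in terms of $N$. Let $\tilde\Sigma$ have vertices $(v,i)$, where $v$ is a vertex of $\Sigma$ and $1\le i\le2r$. Its simplices are the sets that project onto simplices of $\Sigma$. The vertices with $i\le r$ are called \emph{affine}, and they span a subcomplex $\tilde\Sigma^{\rm aff}$. Both complexes map to $\Sigma$ by homotopy equivalences.

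For a simplex $\alpha$ of $\tilde\Sigma$, let $W_\alpha$ be the space of flat sections of $\V\oplus\C$ over the image of $\alpha$. For a face $\beta\subset\alpha$, restriction identifies $W_\alpha$ with $W_\beta$. On each $W_\alpha$ choose $N+2$ linear forms, a flag, and coordinates $y_\alpha$. We require these data to be \emph{generic}: over each closed simplex of $\Sigma$, all their coefficients in some flat basis of $\V\oplus\C$, adapted to the sum, are algebraically independent. Define arrangements in $\mathbb P(W_\alpha)$ by induction on $\alpha$.

\begin{itemize}
\item $X_\alpha$ is the closure, with respect to the chosen flag, of the union of the $N+2$ chosen hyperplanes, all $Y_\beta$ with $\beta\subsetneq\alpha$, and, if $\alpha$ is an affine vertex, the hyperplane $\mathbb P(\V)$.
\item For $1\leq j\leq N+1$, the tower $X^j_\alpha$ is the closure of $X_\alpha$ with respect to a coordinate flag whose point is the $j$th coordinate point.
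\item $Y_\alpha=\bigcup_jX^j_\alpha$.
\end{itemize}

Put $V=\prod_\alpha W_\alpha$. For $\beta\subsetneq\alpha$, let $g_{\beta\alpha}$ be the matrix of restriction. For $0\le j\le N+1$, let $w^j_{\beta\alpha}\colon V\to W_\beta$ have its first $j$ coordinates equal to those of $g_{\beta\alpha}y_\alpha$, and the others equal to those of $y_\beta$.

\begin{definition}
The arrangement $\A(\V)$ in $V$ consists of the preimages of all $Y_\alpha$ under $y_\alpha$ and, for all $\beta\subsetneq\alpha$ and $1\le j\le N+1$, of the preimages of $X_\beta^j$ under $w^{j-1}_{\beta\alpha}$ and $w^j_{\beta\alpha}$, together with the hyperplanes $U^j_{\beta\alpha}=\{w^{j-1}_{\beta\alpha}=w^j_{\beta\alpha}\}$.
\end{definition}

The hyperplanes of $\A(\V)$ that involve only $y_\alpha$ are exactly those of $Y_\alpha$.

The spaces $M(X_\alpha)$ shrink as $\alpha$ grows. Gluing the products $|\alpha|\times M(X_\alpha)$ along faces gives a space $E_X$ over $\tilde\Sigma$, which maps to the projective bundle $\mathbb P(\V\oplus\C)$. Define $E_Y$ in the same way. The parts $E_X^{\rm aff},E_Y^{\rm aff}$ over $\tilde\Sigma^{\rm aff}$ map to the complement of $\mathbb P(\V)$, that is, to the total space of $\V$.

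\begin{lemma}\label{cover}
The maps $E_Y\to\mathbb P(\V\oplus\C)$ and $E^{\rm aff}_Y\to\V$ induce isomorphisms on cohomology in degrees at most $2N+2$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris spectral sequence we may assume that $\Sigma$ is a simplex, and replace the targets by $\C P^N$ and $\C^N$. For a point $y$ of the target, call $\alpha$ \emph{good} if $y\in M(Y_\alpha)$. Consider the complex formed by the constant sheaves on the open sets $M(Y_\alpha)$, extended by zero. Its stalk at $y$ is the chain complex of the good simplices. So it suffices to show that the good simplices form a subcomplex that is acyclic in any given range of degrees, once $r$ is large.

Call a vertex \emph{allowed} if it is not affine (for the first map), or affine (for the second). Let $\alpha$ be good or empty. We claim that $\alpha\cup\{v\}$ is good for all but at most $N$ allowed vertices $v\notin\alpha$.

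Let $k$ be the field generated by the data of the faces of $\alpha$. Let $\Theta_v$ be the set of coefficients of the data of all $\beta$ with $v\in\beta\subset\alpha\cup\{v\}$. These sets are disjoint, and their union is algebraically independent over $k$. Since $k(y)/k$ has transcendence degree at most $N$, all but at most $N$ of the $\Theta_v$ remain independent over $k(y)$. For such $v$, every step in the construction of $Y_{\alpha\cup\{v\}}$ is generic with respect to $y$, and so avoids $y$. This proves the claim.

Now construct a contraction $s$ of the augmented chain complex by induction on the dimension. The cycle $\alpha-s\partial\alpha$ has a number of simplices bounded in terms of $\dim\alpha$. For large $r$ some new vertex can be joined to all of them. Let $s\alpha$ be the resulting cone.
\end{proof}

Let $\V'$ be another flat bundle of rank $N$ on $\Sigma$, with its own generic data. The two constructions are \emph{matched} if we are given bijections $Y_\alpha\to Y'_\alpha$ that respect the subsets $X_\alpha,X^j_\alpha$ and the inclusions $Y_\beta\subset X_\alpha$, and induce a bijection $\A(\V)\to\A(\V')$.

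\begin{theorem}\label{chern}
Suppose that the constructions are matched and that there is a marked isomorphism $Q_{N+4}G(\A(\V'))\to Q_{N+4}G(\A(\V))$. Then $c_i(\V)=c_i(\V')$ in $H^{2i}(\Sigma,\Z/m)$ for all $i$ and all powers $m$ of $p$.
\end{theorem}

\begin{proof}
We have a marked homomorphism $\varphi\colon G(\A(\V'))\to G(\A(\V))/D_{N+5}$.

\begin{lemma}\label{local}
Modulo $D_{N+3}$, the composite $(y_\alpha)_*\varphi$ factors through a surjection $\varphi_\alpha\colon G(Y'_\alpha)\to G(X_\alpha)/D_{N+3}$. For $\beta\subset\alpha$, the two maps $G(Y'_\alpha)\to G(X_\beta)/D_{N+3}$ obtained from $\varphi_\alpha$ and $\varphi_\beta$ are conjugate modulo $J^{N+3}$.
\end{lemma}

\begin{proof}
For a linear subspace $C\subset V'$, let $C^\circ$ be the complement in $C$ of those hyperplanes of $\A(\V')$ that do not contain $C$. Translating a compact deformation retract of $C^\circ$ by small generic vectors, we obtain a homomorphism $\pi_1C^\circ\to G(\A(\V'))$. Its image commutes with a meridian of each hyperplane containing $C$.

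Take first for $C$ a hyperplane of $\A(\V')$ outside $Y'_\alpha$. Then $y'_\alpha$ maps $C$ onto $W'_\alpha$, so $\pi_1C^\circ$ maps onto $H_1(M(X'_\alpha))$. Since $\varphi$ is marked, $\pi_1C^\circ$ maps onto the $p$-group $G(X_\alpha)/D_{N+5}$. The image of a meridian of $C$ is therefore central, and lies in $D_{N+4}$ by Lemma~\ref{tower}(2). Thus, modulo $D_{N+4}$, our map factors through the group of the complement of $Y'_\alpha$ in the vector space $W'_\alpha$. The loop of scalars is central in that group, so it maps into $D_{N+3}$. This gives $\varphi_\alpha$.

Next take $C=\{y'_\beta=g'_{\beta\alpha}y'_\alpha\}$ and $Z=\pi_1C^\circ$. The pair $(w^{j-1}_{\beta\alpha},w^j_{\beta\alpha})$ maps $M(\A(\V))$ to the space $M^{(2)}$ of the tower $X^j_\beta$. The group $Z$ commutes with a meridian of the hyperplane matched with $U^j_{\beta\alpha}$, and the required surjectivity holds as above. By Lemma~\ref{diagonal}, the restrictions of $(w^{j-1}_{\beta\alpha})_*\varphi$ and $(w^j_{\beta\alpha})_*\varphi$ to $Z$ are conjugate. Project to $G(X_\beta)$ and let $j$ run from $1$ to $N+1$. We find that $(y_\beta)_*\varphi$ and $(g_{\beta\alpha}y_\alpha)_*\varphi$ are conjugate on $Z$. Finally, $Z$ maps onto $G(Y'_\alpha)$, compatibly with its map to $G(Y'_\beta)$.
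\end{proof}

Let $\Pi_\alpha$ be the fundamental groupoid of $M(X_\alpha)$. Let $\HH^*_a$ be the total cohomology of the double complex $\prod_\alpha P_a(\Pi_\alpha)$, whose second differential is the simplicial one of $\tilde\Sigma$. There are products $\HH_a\otimes\HH_b\to\HH_{a+b}$. Lemma~\ref{tower}(3) gives
\begin{gather*}
\HH^*_0=H^*(\Sigma),\qquad \HH^*_{N+1}=H^*(E_X),\\
\HH^2_1=\ker\Bigl(H^2(E_X)\to\prod_\alpha H^2(M(X_\alpha))\Bigr).
\end{gather*}

We now turn the $\varphi_\alpha$ into a map of diagrams. Define a groupoid $\mathcal T_\alpha$ whose objects are the triples $(y',y,\psi)$. Here $y'\in M(Y'_\alpha)$, $y\in M(X_\alpha)$, and $\psi$ is a representation of $\pi_1(M(Y'_\alpha),y')$ on the object $y$ of $\Lambda\Pi_\alpha/J^{N+3}$ that is conjugate to $\varphi_\alpha$. The morphisms $(y',y,\psi)\to(y'_1,y_1,\psi_1)$ are all homotopy classes of paths from $y'$ to $y'_1$. Thus $\mathcal T_\alpha$ is equivalent to the fundamental groupoid of $M(Y'_\alpha)$.

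A path identifies the sources of $\psi$ and $\psi_1$, and then some morphism from $y$ to $y_1$ of augmentation $1$ intertwines them. Since $\varphi_\alpha$ is onto, Lemma~\ref{tower}(2) shows that this morphism is unique modulo $J^{N+2}$. We obtain functors $\mathcal T_\alpha\to\Lambda\Pi_\alpha/J^{N+2}$. Lemma~\ref{local} gives restriction functors $\mathcal T_\alpha\to\mathcal T_\beta$, and by uniqueness everything commutes strictly with passage to faces. Pulling back cochains, we get maps
$$f^*\colon\HH^*_a\to H^*(E_{Y'}),\qquad a\le N+1.$$
They respect products and the action of $H^*(\Sigma)$. On each $H^1(M(X_\alpha))$ they induce the map given by the matching of hyperplanes.

Let $h\in H^2(E_X)$ and $h'\in H^2(E_{Y'})$ be the first Chern classes of $\mathcal O(1)$. This line bundle is trivial on each $M(X_\alpha)$, so $h\in\HH^2_1$. We claim that $f^*h=h'$.

For each vertex $v$, choose an equation $\lambda_v$ of a member of $X_v$. In the spectral sequence over $\tilde\Sigma$, the component of $h$ in $E_2^{1,1}$ is represented by the winding classes of the functions $\lambda_v/\lambda_w$ on the edges $vw$. The same holds for $h'$, with the matched hyperplanes. Hence $f^*h-h'$ comes from a class $e\in H^2(\Sigma)$. The whole construction restricts to $\tilde\Sigma^{\rm aff}$, where both $h$ and $h'$ vanish. So $e$ vanishes on $E^{\rm aff}_{Y'}$, and $e=0$ by Lemma~\ref{cover}.

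The projective bundle relation $\sum_ic_i(\V)h^{N+1-i}=0$ holds in $H^*(E_X)=\HH^*_{N+1}$. Applying $f^*$ gives $\sum_ic_i(\V)h'^{\,N+1-i}=0$ on $E_{Y'}$, and hence on $\mathbb P(\V'\oplus\C)$ by Lemma~\ref{cover}. This relation characterizes the Chern classes of $\V'$.
\end{proof}

\section{Computations for a Cyclotomic Flat Bundle}

\begin{theorem}\label{block}
For every prime $p$ and every $c\geq3$, there are a finite extension $K\subset L$ of subfields of $\C$, an arrangement $\A=\A(\V)$ over $L$ with nonempty base defined over $K$, and an element $\sigma\in\Gamma$ with the following properties.

{\rm(1)} Let $\B$ be any arrangement over $L$ whose base is defined over $K$. Then $\sigma\in S^p_{c-1}(\B)$, and $\sigma\in S^\ell_n(\B)$ for all $n$ and all $\ell\ne p$.

{\rm(2)} $\sigma\notin S^p_c(\A)$.

{\rm(3)} If $c$ is even, then $L$ and $\sigma L$ are real.
\end{theorem}

\begin{proof}
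Put $k=c-2$, $N=2k$ and $u=p+1$. Choose a power $m>2$ of $p$ that does not divide the nonzero integer
\begin{equation}\label{const}
2k\prod_{1\le j\le N+2,\ j\ne k}(u^k-u^j).
\end{equation}
Let $\zeta=e^{2\pi i/m}$, $\Delta=(\Z/m)^\times$, and $K=\Q(t)$, with $t$ real and transcendental. For $a\in\Delta$, choose $m$th roots $w_a$ of $t-\zeta^a$ such that $w_{-a}=\bar w_a$. By Kummer theory,
$$\Gal\bigl(K(\mu_\infty,(w_a)_{a\in\Delta})/K\bigr)=\mu_m^\Delta\rtimes\hat\Z^\times,$$
where $b\in\hat\Z^\times$ sends $w_a$ to $w_{ab}$. Let $L$ be the fixed field of $\hat\Z^\times$. It is real, since complex conjugation $\iota$ acts as $-1\in\hat\Z^\times$. There is an element $\tau\in\Gal(\bar K/L)$ with $\chi(\tau)=u$.

For $\sigma\in\Gamma$, write $\sigma w_a=\zeta^{x_a}w_a$ and put
$$\kappa(\sigma)=\sum_{a\in\Delta}a^{k-1}x_a\in\Z/m .$$
This is a surjective homomorphism. Conjugation by $b\in\hat\Z^\times$ replaces $x_a$ by $bx_{a/b}$, so it multiplies $\kappa$ by $b^k$. Therefore
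\begin{equation}\label{kappa}
\kappa(T_j\sigma)=(u^k-u^j)\kappa(\sigma).
\end{equation}

Suppose that $\V$ is a flat bundle on $\Sigma$ defined over $L$, with a $K$-structure on a subcomplex $\Sigma_0$. Then $\V$ and $\sigma\V$ glue to a flat bundle $\V_\sigma$ on the double $\Sigma\cup_{\Sigma_0}\Sigma$. A class $\xi\in H_{2k}(\Sigma,\Sigma_0;\Z/m)$ gives a class $d\xi$ on the double, the difference of its two copies. Let $s_k$ be the $k$th power sum of the Chern roots, an integral polynomial in the Chern classes.

\begin{lemma}\label{number}
There are a finite simplicial pair $(\Sigma,\Sigma_0)$, such a bundle $\V$ of rank $N$, and a class $\xi$ for which $\langle s_k(\V_\sigma),d\xi\rangle=k\,\kappa(\sigma)$ for all $\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
We first disregard the rank. Let $Z$ be the rational matrix of multiplication by $\zeta$ on $\Q(\zeta)$. Let $W$ act by $w_a$ on the $\zeta^a$-eigenline of $Z$. Then $W$ has entries in $L$, while $W^m=t-Z$ has entries in $K$. The commuting matrices $Z,W$ define a flat bundle on $B(\Z/m)\times B\Z$, with a $K$-structure over $B(\Z/m)\times B(m\Z)$. Here we use a mapping cylinder to make $B(m\Z)$ a subspace of $B\Z$. Let $\xi$ be the product of generators of $H_{2k-2}(B(\Z/m);\Z/m)$ and $H_2(B\Z,B(m\Z);\Z/m)$.

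The double of the second factor consists of two circles, joined by a cylinder that winds $m$ times around each. Consider on it the flat line bundle with holonomies $w_a$ and $\sigma w_a$. Up to a topologically trivial factor, its holonomies are $1$ and $\zeta^{x_a}$. Its first Chern class is the corresponding Bockstein class, namely $x_a\theta$, where $\theta$ is a fixed generator of $H^2=\Z/m$. Thus the Chern roots of $\V_\sigma$ are $a\eta+x_a\theta$, where $\eta$ generates $H^2(B(\Z/m),\Z)$. The coefficient of $\eta^{k-1}\theta$ in $s_k$ is $k\kappa(\sigma)$. This gives the formula, after multiplying $\xi$ by a unit.

The number $\langle s_k(\V_\sigma),d\xi\rangle$ depends only on the image of $\xi$ in the relative homology $H_{2k}(GL(L),GL(K);\Z/m)$ of the discrete stable linear groups. Indeed, it can be computed on the double of $BGL(L)$ along $BGL(K)$. By Suslin's theorem \cite{Sus}, for an infinite field $F$ the map $H_i(GL_N(F),\Z)\to H_i(GL(F),\Z)$ is bijective for $i\leq N$. By universal coefficients and the five lemma, our class comes from $H_{2k}(GL_N(L),GL_N(K);\Z/m)$. It remains to represent it by a map from a finite simplicial pair.
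\end{proof}

We may assume that $\Sigma_0$ is a nonempty full subcomplex. Choose the generic data of Section~3 with real, algebraically independent coefficients, in bases that are defined over $L$, and over $K$ above $\Sigma_0$. Adjoin these coefficients to $K$ and $L$. This changes nothing in the preceding discussion.

Let $\A=\A(\V)$, and let $V_0$ be the product of the $W_\alpha$ with $\alpha$ above $\Sigma_0$. Then $\A$ is defined over $L$ and its base over $K$. Moreover, $\A(\V_\sigma)=\A*\sigma\A$. The constructions for $\V_1$ and $\V_\sigma$ are matched, by the identity on the first half and by $\sigma$ on the second.

If $\sigma\in S_{N+4}(\A)$, then Proposition~\ref{glue} gives a marked isomorphism between $Q_{N+4}G(\A*\A)$ and $Q_{N+4}G(\A*\sigma\A)$. By Theorem~\ref{chern} and Lemma~\ref{number},
\begin{equation}\label{vanish}
k\,\kappa=0\quad\text{on }S_{N+4}(\A).
\end{equation}
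It is essential here that $N$ does not depend on $m$.

Choose $\sigma_0\in\Gamma$ with $\kappa(\sigma_0)=1$. If $k$ is even, replace it by $\sigma_0\iota\sigma_0\iota^{-1}$, so that $\kappa(\sigma_0)=2$. Set
$$\sigma=T_{k-1}\cdots T_1\sigma_0 .$$
Proposition~\ref{weights} gives (1). If $\sigma$ belonged to $S_{k+2}(\A)$, then by the same proposition $T_{N+2}\cdots T_{k+1}\sigma$ would belong to $S_{N+4}(\A)$. By \eqref{kappa} and \eqref{vanish}, the integer \eqref{const} would then be divisible by $m$. This proves (2). For even $k$, the image of $\sigma_0$ in $\mu_m^\Delta$ commutes with $\iota$, and hence so does that of $\sigma$. This proves (3).
\end{proof}

\section{Combinatorially Equivalent Arrangements with Prescribed Isomorphisms of Nilpotent Quotients}

\begin{theorem}\label{main}
Let $I$ be a finite set, with an equivalence relation $\sim_{p,c}$ for each prime $p$ and each $c\ge1$. Assume that

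{\rm(a)} $i\sim_{p,c+1}j$ implies $i\sim_{p,c}j$;

{\rm(b)} $\sim_{p,c}$ has a single class if $c\le 2$;

{\rm(c)} outside a finite set of primes, $\sim_{p,c}$ has a single class for all $c$.

\noindent Then there are combinatorially equivalent line arrangements in $\C P^2$, indexed by $I$, whose groups $G_i$ satisfy, for all $p$, $c$, $i$ and $j$,
\begin{align}
Q_c^p(G_i)\cong Q_c^p(G_j)\quad&\Longleftrightarrow\quad i\sim_{p,c}j,\label{one}\\
G_i/\gamma_{c+1}G_i\cong G_j/\gamma_{c+1}G_j\quad&\Longleftrightarrow\quad i\sim_{\ell,c}j\text{ for all primes }\ell.\label{two}
\end{align}
If $\sim_{p,c}$ differs from $\sim_{p,c-1}$ only for even $c$, the arrangements can be chosen real.
\end{theorem}

\begin{proof}
Consider the triples $\nu=(p,c,C)$ such that $\sim_{p,c}$ differs from $\sim_{p,c-1}$ and $C$ is a class of $\sim_{p,c}$. There are finitely many, and we may assume that there is at least one. For each $\nu$, take $\A_\nu$ and $\sigma_\nu$ from Theorem~\ref{block}. Put $\sigma_{\nu,i}=\sigma_\nu$ if $i\in C$, and $\sigma_{\nu,i}=1$ otherwise. The hyperplanes of the product arrangement $\prod_\nu\A_\nu*\sigma_{\nu,i}\A_\nu$, together with the hyperplane at infinity, will be called \emph{old}. Let $n$ be their number.

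Enlarge the two copies of $\A_\nu$ to arrangements $\A'_\nu$ and $\A''_\nu$ as follows. Through every codimension two flat of the projective closure, add general hyperplanes of the corresponding pencil. They are to be defined over the field $L$ of $\A_\nu$. For the flats of the base, they are to be defined over $K$ and to be the same in both copies. Make the resulting multiplicities at least $n+3$ and pairwise different, for all $\nu$ and both copies, the flats of a base being counted once.

Let $\mathcal L_i$ be a generic plane section of the projective closure of
$$\prod_\nu\A'_\nu*\sigma_{\nu,i}\A''_\nu .$$
Every dependent triple lies in one half of one factor, and conjugation preserves linear dependence. So the $\mathcal L_i$ are combinatorially equivalent. The last assertion of the theorem follows from Theorem~\ref{block}(3). We call the points of $\mathcal L_i$ that come from the enlarged pencils \emph{large}. Each new line contains one large point, and meets the lines that miss this point in double points.

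The group $G_i$ is the product of the groups of the factors. Suppose that $i\sim_{p,c}j$. Then $\sigma_{\nu,i}\ne\sigma_{\nu,j}$ only for those $\nu=(p',c',C)$ with $p'\ne p$ or $c'>c$. By Theorem~\ref{block}(1), applied to $\A''_\nu$, and Proposition~\ref{glue}, there is a \emph{marked} isomorphism $Q^p_cG_i\to Q^p_cG_j$.

For the converse, identify each $H^1(G_i,\Q_p)$ with the space of functions on the set of lines whose values sum to zero.

\begin{lemma}\label{rigid}
Let $\Phi\colon Q^p_cG_i\to Q^p_cG_j$ be an isomorphism, $c\ge2$. For each $\nu$, the map $\Phi^*$ acts by a scalar on the functions supported on the old lines of the factor $\nu$, including the line at infinity.
\end{lemma}

\begin{proof}
The kernel of the commutator map $\bigwedge^2H_1\to\gr_2$ is spanned by the elements $x_l\wedge\sum_{l'\ni P}x_{l'}$, where $P$ is an intersection point on the line $l$ and $x_l$ is the class of a meridian. Call a subspace of $H^1$ isotropic if its exterior square annihilates this kernel. The map $\Phi^*$ preserves isotropy.

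The space $H_P$ of functions supported on the lines through $P$ is isotropic. Conversely, let $H$ be isotropic of dimension at least $n+2$. The evaluations at two lines that meet in a double point are linearly dependent on $H$. Some two new lines have independent evaluations, so they pass through the same large point $P$. Any line missing $P$ meets both of them in double points, so its evaluation vanishes on $H$. Hence $H\subset H_P$.

Thus the $H_P$ with $P$ large are the maximal isotropic subspaces of dimension at least $n+2$. Their dimensions differ, so $\Phi^*$ preserves each of them.

Let $l,l'$ be old lines of one half of the factor $\nu$. Choose a third such line $l''$ that misses $l\cap l'$. The space
$$H_{l\cap l'}\cap(H_{l\cap l''}+H_{l'\cap l''})$$
is spanned by the difference $\delta_l-\delta_{l'}$ of the characteristic functions. So all these differences are eigenvectors. The relations $(\delta_l-\delta_{l'})+(\delta_{l'}-\delta_{l''})=\delta_l-\delta_{l''}$ make the eigenvalues equal within a half. They agree on the two halves, because the base is nonempty.
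\end{proof}

Suppose that $i\not\sim_{p,c}j$ and that $\Phi\colon Q_cG_i\to Q_cG_j$ is an isomorphism. Passing to quotients, we may take $c$ minimal. Let $\nu=(p,c,C)$ with $j\in C$, and write $\A=\A_\nu$ and $\sigma=\sigma_\nu$.

The new lines can be moved within their pencils arbitrarily close to old lines. This is a lattice isotopy, so it preserves the group and its meridians \cite{Ra}. The complement of a regular neighbourhood of the old lines then misses the new ones. Hence the projection of $G_i$ onto the group of the old lines has a section. We now form the composite
$$Q_cG(\A)\to Q_cG(\A*\A)\to Q_cG_i\xrightarrow{\ \Phi\ }Q_cG_j\to Q_cG(\A*\sigma\A),$$
in which the first map is the diagonal, the second comes from the section, and the last forgets lines. Its two components
$$\Phi_1\colon Q_cG(\A)\to Q_cG(\A),\qquad\Phi_2\colon Q_cG(\A)\to Q_cG(\sigma\A)$$
have the same projection to $Q_cG(\A_0)$.

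By Lemma~\ref{rigid}, both act on $H_1$ by the same scalar, which is a unit of $\Z_p$ because $\Phi$ is invertible. So they are surjective. Since $\sigma_*$ identifies $Q_cG(\A)$ with $Q_cG(\sigma\A)$, and these groups are Hopfian, $\Phi_1$ and $\Phi_2$ are isomorphisms. Then $\Phi_2\Phi_1^{-1}$ is a marked isomorphism over the identity of $Q_cG(\A_0)$. This contradicts Theorem~\ref{block}(2), and proves \eqref{one}.

It remains to prove the implication from right to left in \eqref{two}. Write $G_i/\gamma_{c+1}G_i=F/R_i$, where $F$ is the free nilpotent group of class $c$ on meridians of the affine lines. Let $U$ be the group of automorphisms of $F$ acting trivially on $H_1$. The group $F\rtimes U$ is polycyclic.

We have found marked isomorphisms $Q_c^\ell G_i\to Q_c^\ell G_j$ for all $\ell$. Together they lift to a marked automorphism of the profinite completion of $F$, taking the closure of $R_i$ to that of $R_j$. Approximating the images of the generators, we can approximate this automorphism by elements of $U$. So $R_i$ and $R_j$ are conjugate in every finite quotient of $F\rtimes U$. By the theorem of Grunewald and Segal \cite{GS}, two subgroups of a polycyclic group with this property are conjugate. Hence $F/R_i\cong F/R_j$.
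\end{proof}

For a two-element set $I$ we obtain the statement of the Introduction. Together with Proposition~\ref{real}, the theorem also shows that, for odd $p$, the groups $Q^p_c$ of two combinatorially equivalent real arrangements can first differ in class $c$ if and only if $c$ is even and at least $4$.

\begin{thebibliography}{ACGM}

\bibitem[ACCM]{ACCM} E.~Artal, J.~Carmona, J.~I.~Cogolludo, M.~Marco, \emph{Invariants of combinatorial line arrangements and Rybnikov's example}, Adv. Stud. Pure Math. 43, 1--34.

\bibitem[ACGM]{ACGM} E.~Artal, J.~I.~Cogolludo, B.~Guerville-Ball\'e, M.~Marco, \emph{An arithmetic Zariski pair of line arrangements with non-isomorphic fundamental group}, RACSAM 111 (2017), 377--402.

\bibitem[AGV]{AGV} E.~Artal, B.~Guerville-Ball\'e, J.~Viu-Sos, \emph{Fundamental groups of real arrangements and torsion in the lower central series quotients}, arXiv:1704.04152.

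\bibitem[Ar]{Ar} W.~Arvola, \emph{The fundamental group of the complement of an arrangement of complex hyperplanes}, Topology 31 (1992), 757--765.

\bibitem[CH]{CH} J.~Cirici, G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, arXiv:1806.03006.

\bibitem[FR]{FR} M.~Falk, R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985), 77--88.

\bibitem[GS]{GS} F.~Grunewald, D.~Segal, \emph{Conjugacy in polycyclic groups}, Comm. Algebra 6 (1978), 775--798.

\bibitem[GB]{GB} B.~Guerville-Ball\'e, \emph{The loop linking number of line arrangements}, arXiv:2004.03550.

\bibitem[Ko]{Ko} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. 92 (1983), 21--37.

\bibitem[No]{No} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

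\bibitem[OS]{OS} P.~Orlik, L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980), 167--189.

\bibitem[PS]{PS} R.~Porter, A.~Suciu, \emph{Homology, lower central series, and hyperplane arrangements}, arXiv:1906.04885.

\bibitem[Ra]{Ra} R.~Randell, \emph{Lattice-isotopic arrangements are topologically isomorphic}, Proc. Amer. Math. Soc. 107 (1989), 555--559.

\bibitem[Ry]{Ry} G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011), 137--148; arXiv:math/9805056.

\bibitem[Sh]{Sh} R.~Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. 70 (2002), 275--284.

\bibitem[So]{So} C.~Soul\'e, \emph{On higher $p$-adic regulators}, Lecture Notes in Math. 854 (1981), 372--401.

\bibitem[Su]{Su} A.~Suciu, \emph{Profinite completions and cohomology jump loci}, arXiv:2609.38675.

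\bibitem[Sus]{Sus} A.~Suslin, \emph{Homology of $GL_n$, characteristic classes and Milnor $K$-theory}, Lecture Notes in Math. 1046 (1984), 357--375.

\end{thebibliography}

\end{document}
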